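\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf The Length of the Shortest Reachability Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract}
A word in the transpositions of $\sn$ is a $t$-reachability network if its subproducts carry $(1,\dots,t)$ to every $t$-tuple of distinct points. Groenland, Johnston, Radcliffe and Scott asked for the least length of such a word, both with arbitrary transpositions and with star transpositions. We answer both questions asymptotically for every fixed $t$, and for all growing $t$ outside the windows $t\asymp\log n$ and $t\asymp n/\log n$. For fixed $t$ the first minimum is $(2-2^{-\lfloor t/2\rfloor}+o(1))n$, and the second has a similar formula with powers of $3$. Both are asymptotic to $5n/2$ between the windows, and to $t\log_2t$ above them.}

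\section{Introduction and Definitions}

Put $[n]=\{1,\dots,n\}$, and let $w=T_1T_2\cdots T_\ell$ be a word whose letters are transpositions in the symmetric group $\sn$. Its \emph{subproducts} form the set
$$\Pi(w)=\{\id,T_1\}\{\id,T_2\}\cdots\{\id,T_\ell\},$$
where the rightmost factor acts first. For $1\le t\le n$, the word $w$ is a \emph{$t$-reachability network} if for all distinct $p_1,\dots,p_t\in[n]$ some $\pi\in\Pi(w)$ satisfies $\pi(j)=p_j$ for $1\le j\le t$. Let $R(n,t)$ be the least length of such a word. Let $R^*(n,t)$ be the least length when all letters are \emph{star transpositions} $(1,a)$. Clearly $R(n,t)\le R^*(n,t)$, and both numbers are nondecreasing in $t$.

For $t=n$ these words are the classical \emph{permutation networks}. The constructions of Bene\v{s} \cite{benes} and Waksman \cite{waksman}, extended to all $n$ in \cite{bd}, give $R(n,n)=n\log_2n+O(n)$. Smaller values of $t$ were studied by Groenland, Johnston, Radcliffe and Scott \cite{gjrs}, in connection with the exact shuffles of Angel and Holroyd \cite{ah}. They observed that $R(n,1)=R^*(n,1)=n-1$, and they proved that $R(n,2)=\lceil 3n/2\rceil-2$. For fixed $t$ they obtained
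$$(2-1/t)n-O_t(1)\le R^*(n,t)\le(2+o(1))n,$$
and they noted that the lower bound is sharp for $t=2,3$. This left the coefficient of $n$ in $R(n,t)$ between $3/2$ and $2$ for every $t\ge3$. They posed the determination of $R(n,t)$ and $R^*(n,t)$ as an open problem \cite[Problem~1]{gjrs}.

With $s=\lfloor t/2\rfloor$, define
$$A_t=2^s,\qquad B_t=\begin{cases}3^s,& t\text{ odd},\\ 2\cdot3^{s-1},& t\text{ even}.\end{cases}$$
We prove that for every fixed $t$,
\begin{equation}\label{eqmain}
R(n,t)=\Big(2-\frac1{A_t}+o(1)\Big)n,\qquad R^*(n,t)=\Big(2-\frac1{B_t}+o(1)\Big)n.
\end{equation}
The first few coefficients are as follows.
$$\begin{array}{c|ccccccc}
t&1&2&3&4&5&6&7\\ \hline
R&1&3/2&3/2&7/4&7/4&15/8&15/8\\
R^*&1&3/2&5/3&11/6&17/9&35/18&53/27
\end{array}$$
Equation~\eqref{eqmain} remains true for $t=o(\log n)$. Beyond that range the coefficient does not stay at $2$. It equals $5/2$, in both problems, as long as $t$ is much larger than $\log n$ and much smaller than $n/\log n$. The full statement is Theorem~\ref{main}. We do not determine the coefficient when $t$ has exactly the order of $\log n$ or of $n/\log n$.

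It is convenient to think of the inverse of $\pi$. Place \emph{tokens} on the \emph{positions} $p_1,\dots,p_t$, read $w$ from left to right, and at each letter $(a,b)$ decide whether to exchange the contents of $a$ and $b$. Then $w$ is a $t$-reachability network exactly when the tokens can always be brought to $1,\dots,t$, in this order.

We record the movements of the tokens in the following structure. A \emph{circuit} has finitely many \emph{sources}, \emph{sinks} and \emph{switches}, and the switches are linearly ordered. Each switch \emph{owns} two \emph{ports}, and each sink is a further port. A source has one \emph{wire} and a switch has two. Every wire \emph{feeds} one port, and the wires of a switch feed sinks or ports of later switches. Any number of wires may feed the same port.

A \emph{route} starts along the wire of a source. On reaching a port of a switch it continues along either wire of that switch, and it ends at a sink. Routes are \emph{disjoint} if they have no port in common. A circuit is a \emph{$t$-concentrator} if every set of at most $t$ sources has pairwise disjoint routes. The distinction between two kinds of letters in the next proof is essentially that between black and red edges in \cite{gjrs}.

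\begin{lemma}\label{circuit}
A $t$-reachability network of length $\ell$ on $[n]$ gives a $t$-concentrator with $n$ sources, $t$ sinks and $x$ switches, in which every port is fed, such that $\ell\ge n-t+x$.
\end{lemma}

\begin{proof}
The letters that move a position divide its history into \emph{segments}. Each letter has two incoming and two outgoing segments. Call a segment \emph{live} if a token on it can still end in $[t]$. All $n$ initial segments and exactly $t$ final segments are live. If a letter has a live outgoing segment, then both its incoming segments are live, and otherwise neither is. Call a letter a \emph{merger} if it has exactly one live outgoing segment, and a switch if it has two. Only mergers change the number of live segments, so there are $n-t$ of them.

The sources are the $n$ positions. The wires are the initial segments and the outgoing segments of switches. The ports are the incoming segments of switches and the $t$ live final segments. A wire feeds the first port met when we follow it through the live outputs of mergers; this may be the wire itself. By following segments backwards we see that every port is fed. Tokens that end in $[t]$ use only live segments and never share one, so they describe disjoint routes.
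\end{proof}

A \emph{run} is a word in which every two consecutive letters move a common position. Runs allow us to pass to star transpositions.

\begin{lemma}\label{runs}
If a $t$-reachability network of length $\ell$ on $[n]$ is a concatenation of $b$ runs, then $R^*(n,t)\le\ell+b$.
\end{lemma}

\begin{proof}
We work from right to left, maintaining a permutation $\sigma$ and a word $w^*$ in star transpositions with $\Pi(T_{i+1}\cdots T_\ell)\subseteq\sigma\,\Pi(w^*)$. Initially $\sigma=\id$ and $w^*$ is empty. If $T_i$ moves $\sigma(1)$, then $S=\sigma^{-1}T_i\sigma$ is a star transposition, and
$$\{\id,T_i\}\,\sigma=\sigma\,\{\id,S\}=T_i\sigma\,\{\id,S\}.$$
So we may prefix $S$ to $w^*$ and continue with either $\sigma$ or $T_i\sigma$. If $T_{i-1}$ lies in the same run, we choose the one that sends $1$ to a position moved by $T_{i-1}$.

At the right end of a run, $T_i$ may fix $\sigma(1)$. In that case we first prefix to $w^*$ a star transposition $\tau$ such that $T_i$ moves $\sigma\tau(1)$, and replace $\sigma$ by $\sigma\tau$. In the end $w^*$ has length at most $\ell+b$, and $\Pi(w^*)\supseteq\sigma^{-1}\Pi(T_1\cdots T_\ell)$. Hence $w^*$ is a $t$-reachability network.
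\end{proof}

\section{Preliminary Results}

For a set $Z$ of switches and a set $X$ of sources, let $N(Z,X)$ be the set of ports owned or fed by a member of $Z\cup X$. Our basic tool is a form of the standard correspondence between disjoint paths and transversals (see \cite{ip}).

\begin{lemma}\label{hall}
A circuit is a $t$-concentrator if and only if
\begin{equation}\label{eqhall}
|N(Z,X)|\ge2|Z|+|X|\qquad\text{for all $Z$ and all $X$ with }|X|\le t.
\end{equation}
\end{lemma}

\begin{proof}
Take disjoint routes from $X$. On each of them, the last port that lies in $N(Z,X)$ is not owned by $Z$. These $|X|$ ports and the $2|Z|$ ports owned by $Z$ give \eqref{eqhall}.

Conversely, assume \eqref{eqhall} and let $|X|\le t$. The case $Z=\varnothing$ shows that the sources in $X$ feed distinct ports. If they have no disjoint routes, then by Menger's theorem some set $C$ of fewer than $|X|$ ports meets all routes from $X$. Let $U$ be the set of ports that can be reached from $X$ without meeting $C$. It contains no sink. Let $Z$ be the set of owners of the ports in $U$. Every port fed by $Z\cup X$ lies in $U\cup C$, so $|N(Z,X)|\le2|Z|+|C|$, a contradiction.
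\end{proof}

Call a switch \emph{primary} if one of its ports is fed by a source and by no other wire. For each primary switch we fix one such port, and we call this port and its source \emph{private}. All other sources are \emph{marks}, and the ports they feed are \emph{marked}.

Let $\Gamma$ be the bipartite multigraph whose vertices are the primary switches and the non-private ports. Each primary switch has three edges: one to its non-private port, and one along each of its wires. A set of $k\ge1$ primary switches is \emph{connected} if its $3k$ edges form a connected graph. This graph then contains at most $2k+1$ ports, with equality exactly when it is a tree. A walk is \emph{reduced} if it never uses the same edge twice in succession.

\begin{lemma}\label{sparse}
Let $t\ge2$.
\begin{itemize}
\item[(i)] In a $t$-concentrator, suppose that two reduced walks in $\Gamma$ start at marked ports, end at the same vertex, and together visit at most $t-2$ switches. Then they are equal.
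\item[(ii)] Suppose that all switches of a circuit are primary and no port is fed by two sources. If every cycle of $\Gamma$ contains at least $t$ switches, and every path between two marked ports contains at least $t-1$ switches, then the circuit is a $t$-concentrator.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Z$ be the set of switches visited, and let $k=|Z|$. We may assume that $k\ge1$. Then $Z$ is connected. Let $X$ consist of the private sources of $Z$ and one mark at each of the $j\in\{1,2\}$ starting ports. By \eqref{eqhall},
$$3k+j\le|N(Z,X)|\le k+(2k+1).$$
Thus $j=1$ and the edges at $Z$ form a tree. In a tree a reduced walk is determined by its ends.

(ii) We verify \eqref{eqhall}. A source whose port is outside $N(Z,\varnothing)$ contributes $1$ to each side, and for the other sources both sides add over the connected components of $Z$. So assume that $Z$ is connected, that $|Z|=k$, and that $X$ feeds only ports of $N(Z,\varnothing)$.

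If $k\le t-2$, the edges at $Z$ form a tree with at most one marked port. Then $|N(Z,X)|=3k+1$ and $|X|\le k+1$, as required. If $k\ge t-1$, let $Z'$ consist of the last $t-1$ switches of $Z$. The edges at $Z'$ form a forest, which contains at least $2t-1$ ports. At least $t$ of these are fed by $Z'$ and not owned by $Z'$. They cannot be owned by the earlier switches of $Z$ either. Hence $|N(Z,X)|\ge2k+t$.
\end{proof}

Now suppose that every port is fed. We define \emph{weights} by induction along the order of the switches. The wire of a source has weight $1$. The weight of a port is the least weight of a wire feeding it; we fix one such wire and call it \emph{leading}. If the ports of a switch have weights $a$ and $b$, then both its wires have weight $a+b$.

The \emph{ancestry} of the wire of a source is that source. The ancestry of a wire of a switch consists of the switch and the ancestries of the leading wires of its two ports. The number of sources in the ancestry of a wire is at most its weight. A switch is \emph{$h$-light} if it owns a port of weight at most $h$.

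Weights grow like the numbers of messages known to the callers in a gossip scheme. The factor $1-2^{-h}$ below also occurs in the solution of the partial gossiping problem by Chang and Tsay \cite{ct}.

\begin{proposition}\label{light}
Let $h$ be an integer with $0\le h\le t/2$. The circuit of Lemma~\ref{circuit} has at least $(1-2^{-h})(n-t)$ switches that are $h$-light.
\end{proposition}

\begin{proof}
Every system of disjoint routes from the sources in the ancestry of a wire uses that wire. This follows by induction, since disjoint routes through both ports of a switch must use both its wires. Suppose that two wires feeding the same port had total weight at most $t$. Disjoint routes from the sources in their two ancestries would then exist and use both wires, which is impossible. So every non-leading wire has weight greater than $t/2$. There are $n+2x$ wires and $2x+t$ ports, and hence $n-t$ non-leading wires.

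Put $\phi(k)=2^{1-\min(k,h+1)}$, and let $a_g,b_g$ be the weights of the ports of a switch $g$. We sum $\phi$ over the weights of all wires, grouping the wires first by their origins and then by the ports they feed. This gives
$$n+\sum_g2\phi(a_g+b_g)\le\sum_g\big(\phi(a_g)+\phi(b_g)\big)+t+2^{-h}(n-t),$$
that is,
$$\sum_g\big(\phi(a_g)+\phi(b_g)-2\phi(a_g+b_g)\big)\ge(1-2^{-h})(n-t).$$
The summand vanishes unless $g$ is $h$-light. Moreover $2\phi(a+b)\ge\phi(a)\phi(b)$, so each summand is at most $1-(1-\phi(a_g))(1-\phi(b_g))\le1$.
\end{proof}

We also need a well-known relative of the Moore bound.

\begin{lemma}\label{moore}
Let $\eps>0$. A multigraph, possibly with loops, that has $v\ge1$ vertices and at least $(1+\eps)v$ edges contains a subgraph with more edges than vertices and with at most $4\log_{1+\eps}v+6$ edges.
\end{lemma}

\begin{proof}
Pass to a smallest nonempty subgraph with at least $1+\eps$ times as many edges as vertices. In it, every vertex set $S$ meets at least $(1+\eps)|S|$ edges. Let $S_i$ be the ball of radius $i$ about some root. For some $i\le\log_{1+\eps}v$ we have $|S_{i+1}|<(1+\eps)|S_i|$, and then $S_{i+1}$ spans more than $|S_{i+1}|$ edges. Two of these lie outside a breadth-first spanning tree of $S_{i+1}$. Take them together with the tree paths from their ends to the root.
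\end{proof}

The last two results of this section are upper bounds. The first chooses the wiring of the Bene\v{s} network so that it falls into few runs.

\begin{proposition}\label{benes}
For all $n$ we have $R^*(n,n)\le n\lceil\log_2n\rceil+5n$.
\end{proposition}

\begin{proof}
We define a \emph{splitter} on a set $P$ of $m$ positions recursively. If $m=1$, it is the empty word. Otherwise let $u$ be a word of $\lfloor m/2\rfloor$ disjoint transpositions of $P$. Let $P_1$ consist of one position from each of them, let $P_0=P\setminus P_1$, and let $F_i$ be a splitter on $P_i$. A splitter on $P$ is any word $F$ obtained from $uF_0F_1$ by interchanging adjacent disjoint letters. Its length is at most $\frac m2\lceil\log_2m\rceil$.

Write $\overline F$ for the reverse of $F$. We recall why $F\overline F$ is a permutation network \cite{bd,benes}. It has the same subproducts as $u(F_0\overline{F_0})(F_1\overline{F_1})\overline u$. Put a token on every position and prescribe the destinations. Join two tokens when $u$ pairs their starting positions, and again when $u$ pairs their destinations. The resulting graph consists of even cycles and, if $m$ is odd, one path of even length. The ends of that path are the tokens that start and end at the unpaired position. Color the graph properly with $0$ and $1$, giving these ends color $0$. Then $u$ can send the tokens of color $i$ to $P_i$, and $\overline u$ can deliver them from suitable positions of $P_i$. Induction supplies the middle part.

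We claim that for every list $p_1,\dots,p_m$ there is a splitter $w_1\cdots w_kv$, where $k=\lfloor m/2\rfloor$, with the following properties:
\begin{itemize}
\item $w_j$ is a run that begins with $(p_{2j-1},p_{2j})$ and moves only $p_1,\dots,p_{2j}$;
\item $v$ is a concatenation of at most $2m-2$ runs.
\end{itemize}
This is trivial for $m=1$. For $m\ge2$, let $w'_1w'_2\cdots v'$ and $w''_1w''_2\cdots v''$ be such splitters for the lists
$$p_1,p_3,p_5,\dots\qquad\text{and}\qquad p_4,p_6,\dots,p_{2k},p_2.$$
For subscripts up to $k$, put
$$w_1=(p_1,p_2),\quad w_{2i}=(p_{4i-1},p_{4i})\,w'_i,\quad w_{2i+1}=(p_{4i+1},p_{4i+2})\,w''_i.$$
Here $w'_i$ begins with $(p_{4i-3},p_{4i-1})$ and $w''_i$ begins with $(p_{4i},p_{4i+2})$, so the first property holds. At most one $w'_i$ and one $w''_i$ remain unused. Let $v$ be the unused part of the first splitter followed by the unused part of the second. It consists of at most $2+(2m-4)$ runs. The first letter of each $w_j$ is disjoint from all earlier letters, so $w_1\cdots w_kv$ is a splitter. This proves the claim.

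For $m=n$ we obtain a permutation network of length at most $n\lceil\log_2n\rceil$ with at most $5n$ runs. Lemma~\ref{runs} completes the proof.
\end{proof}

We use the existence of linear-size \emph{superconcentrators} \cite{pippenger,valiant}. It says that for some integer $C$ and every $m\ge1$, there is an acyclic digraph with at most $Cm$ vertices and at most $Cm$ edges, containing $m$ inputs and $m$ outputs, in which any $b$ inputs can be joined to any set of $b$ outputs by $b$ vertex-disjoint paths.

\begin{proposition}\label{thin}
For every $\eps>0$ and all $1\le t\le n$,
$$R^*(n,t)\le(1+\eps)\,t\log_2t+O_\eps(n).$$
\end{proposition}

\begin{proof}
The idea is to route empty places, which we call \emph{holes}, in place of tokens. Suppose that $n>t$ and $n\ge2C$. Put $m=\lceil n/(2C)\rceil$ and $b=\lceil(n-t)/(2C)\rceil$. Since $Cm\le n$, we can identify the vertices of a superconcentrator with $m$ inputs with distinct positions, in such a way that the last $b$ positions are outputs. Divide $[n]$ into $m$ groups of size at most $2C$, each containing one input.

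Form a word by listing first the transpositions between each input and the other members of its group, and then the edges of the digraph in topological order. At least $b$ groups contain a hole. The first part of the word can therefore put holes on $b$ inputs, and the second part can move them along disjoint paths to the last $b$ positions. The word has at most $2n$ letters, and every transposition is a product of at most three star transpositions. Hence
$$R^*(n,t)\le R^*(n-b,t)+6n.$$

Repeat this step until the number $n'$ of positions satisfies $n'\le(1+\eps)t$ or $n'<2C$. Before we stop, $n'\le(1+1/\eps)(n'-t)$, and each step multiplies $n'-t$ by at most $1-1/(2C)$. So the steps cost $O_\eps(n)$ in total. Finally apply Proposition~\ref{benes} to the remaining $n'$ positions.
\end{proof}

\section{Main Results}

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $1\le t=t(n)\le n$, and let $n\to\infty$.
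\begin{itemize}
\item[(i)] If $t=o(\log n)$, then
$$R(n,t)=(2-1/A_t+o(1))n\quad\text{and}\quad R^*(n,t)=(2-1/B_t+o(1))n.$$
\item[(ii)] If $t/\log n\to\infty$ and $t=o(n/\log n)$, then $R(n,t)$ and $R^*(n,t)$ are both $(5/2+o(1))n$.
\item[(iii)] If $(t\log n)/n\to\infty$, then $R(n,t)$ and $R^*(n,t)$ are both $(1+o(1))\,t\log_2t$.
\end{itemize}
\end{theorem}

\begin{proof}
We use four propositions that are proved in the next three subsections.

(i) Lemma~\ref{circuit} and Proposition~\ref{light}, with $h=\lfloor t/2\rfloor$, give
$$R(n,t)\ge(2-1/A_t)(n-t)\qquad\text{for all }n\ge t.$$
The lower bound for $R^*$ is Proposition~\ref{starlower}. For the upper bounds we may pass to a subsequence on which $t$ is constant or tends to infinity. These cases are Proposition~\ref{fixedupper} and Proposition~\ref{hubs}(i).

(ii) This follows from Proposition~\ref{midlower} and Proposition~\ref{hubs}(ii).

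(iii) A network of length $\ell$ has at most $2^\ell$ subproducts, so $\ell\ge\log_2t!=(1+o(1))\,t\log_2t$. In this range $n=o(t\log t)$, so Proposition~\ref{thin} gives the upper bound.
\end{proof}

\subsection{A Lower Bound for Star Transpositions}

The powers of $3$ in $B_t$ come from a tree that grows out of each mark and branches in three ways at every primary switch.

\begin{proposition}\label{starlower}
For all $1\le t\le n$ we have $R^*(n,t)\ge(2-1/B_t)(n-t)-1$.
\end{proposition}

\begin{proof}
The case $t=1$ follows from Lemma~\ref{circuit}. Let $t\ge2$ and $s=\lfloor t/2\rfloor$, and form the circuit of a network of star transpositions.

All segments of position $1$ are live, so the live output of every merger lies on position $1$. Call the ports on position $1$ \emph{central}, and the others \emph{side ports}. Every side port is fed by exactly one wire. If the switches are $g_1,\dots,g_x$, then the central ports can be named $c_0,\dots,c_x$ so that $g_i$ owns $c_{i-1}$ and one side port, and its wire on position $1$ feeds $c_i$. We call $g_i$ and $g_{i+1}$ the two \emph{neighbors} of $c_i$. Each of $c_0$ and $c_x$ has a missing neighbor.

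A switch is primary exactly when its side port is fed by a source, and we take that port as its private port. No source feeds a side sink, since every token can be sent to position $1$. So all marked ports are central, and each is fed by just one mark because $t\ge2$. If there are $\mu$ marks and $y$ non-primary switches, then
\begin{equation}\label{eqmu}
\mu-y=n-x.
\end{equation}

A primary switch $g_i$ has two \emph{central edges} in $\Gamma$, to $c_{i-1}$ and $c_i$, and one \emph{side edge}. Call a reduced walk \emph{good} if it starts at a marked port and enters switches only by central edges. Its \emph{depth} is the number of times it enters a switch. By Lemma~\ref{sparse}(i):
\begin{itemize}
\item[(a)] every port is the end of at most one good walk of depth at most $s-1$;
\item[(b)] if $t$ is odd, every switch is the end of at most one good walk of depth at most $s$.
\end{itemize}
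Indeed, two such walks visit at most $2s-2$ switches in (a), and at most $2s-1$ in (b).

Among the good walks of depth $j$, let $W_j$ end at a switch, $P_j$ at a central port, and $e_j$ at a side port. A walk ending at a central port can \emph{turn} towards either neighbor, except that it cannot turn back along a central edge by which it arrived. The turn \emph{fails} if that neighbor is missing or not primary. Let $d_j$ be the number of failed turns of walks of depth $j$. A walk can leave a switch by the other central edge, which allows one turn, or by the side edge, which allows two turns unless it leads to a side port. Therefore $P_0=\mu$, $e_0=0$, $W_1=2\mu-d_0$, and
$$W_{j+1}=3W_j-2e_j-d_j,\qquad P_j=2W_j-e_j\ge\tfrac23W_{j+1}\qquad(j\ge1).$$
Put $\Delta=\sum_{j=0}^{s-1}3^{-j}(e_j+d_j/2)$. The recurrence gives $W_j\ge2\cdot3^{j-1}(\mu-\Delta)$ for $1\le j\le s$. If $t$ is odd, then (b) yields
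$$x\ge W_1+\dots+W_s\ge(3^s-1)(\mu-\Delta).$$
If $t$ is even, then (a) yields
$$x+1\ge P_0+\dots+P_{s-1}\ge(2\cdot3^{s-1}-1)(\mu-\Delta).$$
In both cases
\begin{equation}\label{eqgrowth}
x+1\ge(B_t-1)(\mu-\Delta).
\end{equation}

We claim that $\Delta\le y+t$. Charge the contribution of a failed turn to the neighbor concerned. Charge the contribution of a walk ending at a side port to the owner of that port, or to the port itself if it is a sink. By (a), the two missing neighbors receive at most $1/2$ each, and the $t-1$ side sinks at most $1/3$ each. These charges total at most $t$.

A non-primary switch $g_i$ receives at most $1/3$ from its side port. From each of $c_{i-1}$ and $c_i$ it receives $1/2$ if that port is marked, and at most $1/6$ otherwise. So its charge is at most $1$, unless $c_{i-1}$ and $c_i$ are both marked and a good walk of depth between $1$ and $s-1$ ends at its side port.

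Suppose that this happens, so that $s\ge2$. Let the walk visit $k\le s-1$ switches, and let $u\le2$ be the number of ports among $c_{i-1},c_i$ that differ from its starting port. Let $Z$ consist of these $k$ switches and $g_i$. Let $X$ consist of their $k$ private sources and the $1+u$ marks at $c_{i-1}$, $c_i$ and the starting port. Then $|X|\le s+2\le t$. The $k$ switches own or feed at most $3k+1$ ports, including the starting port and the side port of $g_i$. Hence
$$|N(Z,X)|\le(3k+1)+u+1<3k+3+u=2|Z|+|X|,$$
contrary to Lemma~\ref{hall}. This proves the claim.

By \eqref{eqmu} and \eqref{eqgrowth} we now have $x+1\ge(B_t-1)(n-x-t)$. Thus $x\ge(1-1/B_t)(n-t)-1$, and Lemma~\ref{circuit} finishes the proof.
\end{proof}

\subsection{Constructions for Fixed $t$}

We obtain networks by unrolling a small cyclic object. A \emph{pattern} is a finite set $V$ with two maps $r,z\colon V\to V$ and a subset $M$ such that $V=M\cup r(V)\cup z(V)$. Its \emph{graph} has a port $v$ and a switch $\langle v\rangle$ for each $v\in V$, and three edges from $\langle v\rangle$ to $v$, $r(v)$ and $z(v)$. We require this multigraph to be connected. The \emph{density} of the pattern is $|M|/(|V|+|M|)$.

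The pattern is \emph{$t$-graded} if the vertices of its graph can be given nonnegative integer \emph{heights} such that
\begin{itemize}
\item the ports in $M$ have height $0$;
\item the heights of adjacent vertices differ by exactly $1$;
\item every vertex of height less than $t-1$ has at most one edge going down.
\end{itemize}

\begin{lemma}\label{unroll}
Fix $t\ge2$ and a $t$-graded pattern of density $\rho$. Then $R(n,t)\le(2-\rho+o(1))n$. If $r$ is a bijection, the same bound holds for $R^*(n,t)$.
\end{lemma}

\begin{proof}
Fix $G\ge t$. Since free groups are residually finite, every finite connected multigraph has finite connected covers of arbitrarily large girth. Such a cover of our graph is again the graph of a $t$-graded pattern of density $\rho$, and $r$ remains bijective if it was. So we may assume that every cycle contains at least $G$ switches. Below, $O(1)$ may depend on $t$ and on this pattern.

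If $r$ is not a bijection, put $\delta(v)=1$ for all $v$. If it is, put $\delta(v)=1$ for one element of each cycle of $r$, and $\delta(v)=0$ for the others. Let $K$ be the largest integer with $K(|V|+|M|)\le n-t-2|V|$.

We build a circuit with a switch $\langle v,j\rangle$ for each $v\in V$ and $1\le j\le K$. This switch owns a private port and a port $(v,j)$, and it feeds the ports
$$(r(v),\,j+\delta(v))\qquad\text{and}\qquad(z(v),\,j+1).$$
The ports $(v,K+1)$ are the sinks. Each port $(v,j)$ with $v\in M$ and $j\le K$ is fed by one mark. Order the switches by $j$. If $r$ is a bijection, then for each $j$ list them cycle by cycle, following $r$ and ending each cycle at its element with $\delta=1$. Only ports with $j=1$ or $j=K+1$ can be unfed, so there are at most $2|V|$ unfed ports.

Forgetting $j$ maps the graph $\Gamma$ of this circuit to the graph of the pattern, injectively on the edges at each vertex. So every cycle of $\Gamma$ contains at least $t$ switches, and the heights pull back to $\Gamma$ with the same three properties. On a path between two marked ports, a highest vertex has two edges going down. Its height is therefore at least $t-1$, and the path has at least $2(t-1)$ edges. By Lemma~\ref{sparse}(ii), the circuit is a $t$-concentrator.

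We now write down a word. Identify the $K(|V|+|M|)$ sources with positions. The remaining positions number $O(1)$, and at least $t+2|V|$. A permutation network on them can empty $2|V|$ prescribed positions. We use these as dummy wires feeding the unfed ports.

Go through the switches in order. Each pending wire is stored at a position, which holds a token exactly when the wire lies on one of the chosen disjoint routes. Suppose that the wires feeding $(v,j)$ are stored at $p,p_1,\dots,p_d$, and that the private source of $\langle v,j\rangle$ is the position $q$. Append
$$(p,p_1)\cdots(p,p_d)\,(p,q),$$
and store the $r$-wire of the switch at $p$ and its $z$-wire at $q$. At most one route enters $(v,j)$, so the first $d$ letters can bring its token to $p$. The last letter then acts as the switch. After all switches have been treated, the tokens lie in a fixed set of $O(1)$ positions. We finish with a permutation network on the union of this set and $[t]$.

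Each letter $(p,p_i)$ retires the position $p_i$, so there are at most $n$ such letters. The total length is at most
$$n+K|V|+O(1)\le(2-\rho)n+O(1).$$
If $r$ is a bijection, we can keep the same $p$ along each cycle of $r$. The word then consists of at most $K|V|/G+O(1)\le n/G+O(1)$ runs. Apply Lemma~\ref{runs}, and note that $G$ is arbitrary.
\end{proof}

\begin{proposition}\label{fixedupper}
For fixed $t$ we have $R(n,t)\le(2-1/A_t+o(1))n$ and $R^*(n,t)\le(2-1/B_t+o(1))n$.
\end{proposition}

We first show the smallest new pattern for star transpositions.

\begin{example}
Let $t=4$, $V=\mathbb{Z}/5\mathbb{Z}$, $r(v)=v+1$ and $M=\{1\}$. Put $z(0)=3$, $z(1)=4$, and $z(v)=r(v)$ otherwise. Give the port $1$ height $0$ and the other ports height $2$. Give $\langle0\rangle$ and $\langle1\rangle$ height $1$ and the other switches height $3$. This is a $4$-graded pattern of density $1/6$, so $R^*(n,4)\le(11/6+o(1))n$.
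\end{example}

\begin{proof}[Proof of Proposition~\ref{fixedupper}]
For $t=1$ use $(1,2)(1,3)\cdots(1,n)$. Let $t\ge2$ and $s=\lfloor t/2\rfloor$.

For $R$, let $V$ consist of $q$ complete binary trees with $2^s-1$ nodes each, and one more element $\infty$. Let $M$ be the set of roots. The maps $r$ and $z$ send an internal node to its two children, and they send the leaves and $\infty$ to $\infty$. Regard $\infty$ as having depth $s$. If $v$ has depth $j$, give $v$ height $2j$ and $\langle v\rangle$ height $2j+1$. Since $2s\ge t-1$, this pattern is $t$-graded. Its density $q/(2^sq+1)$ tends to $1/A_t$ as $q\to\infty$, and Lemma~\ref{unroll} applies.

For $R^*$, call a path a \emph{$b$-valley} if its heights fall in unit steps from $t-1$ to $2b$ and then rise back to $t-1$. Take one $0$-valley, and $2\cdot3^{b-1}$ copies of the $b$-valley for each $1\le b\le s-1$. Glue them end to end into an oriented cycle. Let $V$ be its set of vertices of even height, and let $M$ consist of its only vertex of height $0$. For $v\in V$, let $\langle v\rangle$ and $r(v)$ be the next two vertices on the cycle. Then $r$ is a bijection.

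For $1\le b\le s$, exactly $3^{b-1}$ valleys descend below height $2b-1$. So for $b\le s-1$ there are $2\cdot3^{b-1}$ switches of height $2b-1$. Let their $z$-edges go bijectively to the bottoms of the $b$-valleys. The remaining switches have height $2s-1$. If $t$ is odd, let their $z$-edges go to any port of height $2s=t-1$. If $t$ is even, they have height $t-1$ themselves, and we put $z=r$ on them.

Every vertex of height strictly between $0$ and $t-1$ now has exactly one edge going down, so the pattern is $t$-graded. There are $2\cdot3^{s-1}$ switches of height $2s-1$ if $t$ is odd, and $3^{s-1}$ if $t$ is even. The lower switches number $3^{s-1}-1$. In both cases $|V|=B_t-1$, so the density is $1/B_t$. Apply Lemma~\ref{unroll} again.
\end{proof}

\subsection{Growing $t$ and the Constant $5/2$}

For fixed $t$, the graph $\Gamma$ may have many more edges than vertices, provided that its cycles are long. Lemma~\ref{moore} removes this freedom once $t$ is much larger than $\log n$.

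\begin{proposition}\label{midlower}
If $t/\log n\to\infty$ and $t=o(n)$, then $R(n,t)\ge(5/2-o(1))n$.
\end{proposition}

\begin{proof}
Take the circuit of Lemma~\ref{circuit}. We must show that $x\ge(3/2-o(1))n$, so we may assume that $x\le2n$. Fix $\eps>0$ and an integer $h\ge1$, and let $n$ be large.

Define a multigraph on the $2x+t$ ports. Each source contributes a loop at the port it feeds. For each $h$-light switch $g$, choose a port $y_g$ of $g$ of weight at most $h$. Then $g$ contributes two edges, from its other port to the ports fed by its two wires. By Proposition~\ref{light} there are at least $n+2(1-2^{-h})(n-t)$ edges.

Suppose that there are at least $(1+\eps)(2x+t)$ edges. Lemma~\ref{moore} gives a subgraph $H$ with $k=O_\eps(\log n)$ edges and fewer than $k$ vertices. We enlarge $H$ in two stages.

First, if $H$ contains just one edge of a switch, add the other. This adds at most one vertex. Second, for each switch $g$ now represented in $H$, add the ancestry of the leading wire of $y_g$. Add its sources first, and then its switches in order; all these switches are $h$-light. A new source adds one edge and at most one vertex. When a new switch is added, both its ports are already vertices, since they are fed by earlier members of the ancestry. So it adds two edges and at most two vertices.

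The enlarged graph still has more edges than vertices. Let $Z$ and $X$ be the sets of its switches and sources. It has $2|Z|+|X|$ edges, and its vertex set contains $N(Z,X)$, because every $y_g$ with $g\in Z$ is now a vertex. Moreover $|X|\le hk\le t$. This contradicts Lemma~\ref{hall}. Hence
$$(1+\eps)(2x+t)>n+2(1-2^{-h})(n-t).$$
Since $t=o(n)$, and since $\eps$ and $h$ are arbitrary, the result follows.
\end{proof}

It remains to give the constructions for growing $t$. Part (i) below adapts the construction of \cite{gjrs}, in which each position is given two opportunities to be served. Part (ii) inserts one extra sweep.

\begin{proposition}\label{hubs}
\
\begin{itemize}
\item[(i)] If $t=o(\log n)$, then $R^*(n,t)\le(2+o(1))n$.
\item[(ii)] If $t=o(n/\log n)$, then $R^*(n,t)\le(5/2+o(1))n$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. Choose $L=\eta n+O(1)$ so that, with $N=L+t+2$, the number $n-N$ is even. Call the positions outside $[N]$ \emph{cells}, and the $L$ positions $t+2,\dots,N-1$ \emph{hubs}.

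Our word begins with a star $t$-reachability network on $[N]$, followed by $(1,t+1)$. This can empty the hubs and the positions $1$ and $N$. The word ends with a second star $t$-reachability network on $[N]$. By Proposition~\ref{thin} with $\eps=1$, these parts have length $O(\eta n)$, with an absolute implied constant. In between we must move all tokens from the cells into $[N]$.

Suppose that each cell in a set $S$ is assigned a hub. The corresponding \emph{collection} is the following word of length $|S|+L$: for each hub $q$ in turn, list the letters $(1,p)$ for the cells $p$ assigned to $q$, and then $(1,q)$. Suppose that position $1$ is empty, and that some tokens are assigned distinct empty hubs. Then the collection can move these tokens to their hubs, leaving all other tokens in place.

(i) Put $d=\lceil3/\eta\rceil$. Take an edge-maximal simple graph on the hubs with maximum degree at most $d$ and no cycle of length at most $t$. Its vertices of degree less than $d$ are within distance $t$ of one another, so there are at most $d^{t+1}=o(n)$ of them. Thus the graph has at least $n$ edges for large $n$.

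Give each cell its own edge, and use two collections, one for each end of the edge. The edges of at most $t$ occupied cells form a forest, so we can choose distinct ends for them. The two collections have total length at most $2n+2L$.

(ii) Name the cells $a_1,b_1,\dots,a_m,b_m$, and choose hubs $\alpha_i,\beta_i,\gamma_i$ for $1\le i\le m$. We use, in this order:
\begin{itemize}
\item the collection with $a_i\mapsto\alpha_i$ and $b_i\mapsto\beta_i$;
\item the sweep $(1,a_1)(1,b_1)(1,a_2)(1,b_2)\cdots(1,a_m)(1,b_m)(1,N)$;
\item the collection with $b_i\mapsto\gamma_i$.
\end{itemize}
The total length is $5m+2L+1\le5n/2+2L$.

Let the symbol $l_i$ stand for position $1$ just before the letter $(1,b_i)$ of the sweep, and let $l_{m+1}$ stand for position $1$ just before $(1,N)$. Consider the acyclic digraph with arcs
$$a_i\to\alpha_i,\ l_i;\qquad b_i\to\beta_i,\ \gamma_i,\ l_{i+1};\qquad l_i\to\gamma_i,\ l_{i+1}.$$
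It suffices to find vertex-disjoint paths from the occupied cells to the hubs and $l_{m+1}$. Indeed, the first collection realizes the arcs to $\alpha_i$ and $\beta_i$. If a path uses $a_i\to l_i$, then position $1$ is empty when the sweep reaches $(1,a_i)$, and we apply this letter. At the letter $(1,b_i)$, at most one token must be left on $b_i$, to be taken to $\gamma_i$ later, and at most one must continue on position $1$. Applying or skipping the letter achieves this.

We choose the $3m$ hubs independently and uniformly at random. Let $Z\subseteq[m]$ have $k\ge1$ elements forming $c$ maximal intervals, and put $Z^+=Z\cup(Z+1)$, so that $|Z^+|=k+c$. The \emph{variables of $Z$} are $\beta_i,\gamma_i$ for $i\in Z$ and $\alpha_i$ for $i\in Z^+\cap[m]$. There are at most $4k$ of them. The number of \emph{repeats} in a list of variables is its length minus the number of distinct values. We claim that for some $\theta=\theta(\eta)>0$ and all large $n$, the following hold with positive probability:
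\begin{itemize}
\item[(a)] if $k\le\theta n$, the variables of $Z$ have fewer than $k+c$ repeats;
\item[(b)] if $k>\theta n$, the $\gamma_i$ with $i\in Z$ take at least $t$ values.
\end{itemize}
By exposing the variables one at a time, we see that a given $Z$ violates (a) with probability at most $2^{4k}(4k/L)^{k+c}$. For given $k$ and $c$ there are at most $\binom mc2^k\le(en/c)^c2^k$ sets $Z$. Since $(k/c)^c\le2^k$, the probability that (a) fails for some set of size $k$ is at most
$$\sum_{c=1}^k2^{5k}\Big(\frac{4en}L\Big)^c\Big(\frac kc\Big)^c\Big(\frac{4k}L\Big)^k\le\Big(\frac{2^{11}e\,nk}{L^2}\Big)^k.$$
For small $\theta$ this is at most $3^{-k}$, and the sum over $k$ is at most $1/2$. The probability that (b) fails is at most $2^m2^L(t/L)^{\theta n}$, which tends to $0$ because $t=o(n)$. This proves the claim. Fix hubs satisfying (a) and (b).

Associate with each occupied cell the set of its out-neighbors. Associate with each $l_i$, $i\le m$, the set $\{l_i,\gamma_i,l_{i+1}\}$. A system of distinct representatives for these sets gives the required paths: start at an occupied cell and pass repeatedly to the representative. A vertex $l_i$ reached in this way cannot represent itself, and two such paths cannot meet.

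Suppose that Hall's condition fails for the sets associated with $a_i$ $(i\in I)$, $b_i$ $(i\in J)$ and $l_i$ $(i\in Z)$. Here $|I|+|J|\le t$. Adding an element of $J$ to $Z$ enlarges the union of the sets by at most one, so we may assume that $J\subseteq Z$. If $i\in I\setminus Z^+$, then $l_i$ occurs in no other of the sets, and we may delete $i$ from $I$. So we may also assume that $I\subseteq Z^+$, and then $Z\ne\varnothing$.

The union now consists of $k+c$ vertices $l_i$ and some number $u$ of hubs, and the failure of Hall's condition reads
$$u<|I|+|J|-c.$$
In particular $u<t$, so $k\le\theta n$ by (b). But these $u$ hubs are the values of $|I|+|J|+k$ variables of $Z$, which therefore have more than $k+c$ repeats. This contradicts (a), so the paths exist.

In both parts $\eta$ is arbitrary, and the proposition follows.
\end{proof}

Several questions remain. When $t\sim\kappa\log n$ for a constant $\kappa>0$, monotonicity and Theorem~\ref{main} place both $R(n,t)$ and $R^*(n,t)$ between $(2-o(1))n$ and $(5/2+o(1))n$. How does the coefficient depend on $\kappa$? The proofs above suggest that this is tied to the largest possible girth of a graph of given average degree. When $t\sim\kappa n/\log n$, both numbers have order $n$, and again we do not know the coefficient. Finally, the exact value of $R(n,t)$ is still unknown for fixed $t\ge3$.

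\end{document}
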